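\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\rmb}{RbMnBr$_3$}
\newcommand{\cmb}{CsMnBr$_3$}
\newcommand{\bS}{\bar S}

\begin{document}

\title{Anisotropy of Magnetization in Quasi-One-Dimensional Antiferromagnets
beyond Linear Spin-Wave Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that the logarithm which describes the fluctuation-induced
anisotropy of magnetization in an easy-plane antiferromagnetic chain is the
first term of a power law. The zero-temperature magnetization well below
saturation is found in closed form through order $1/S^2$, constants included,
for any direction of the field. For the two principal directions the leading
and next-to-leading logarithms are summed to all orders. This gives the
anisotropy with a relative error of second order in the running coupling, for
every ratio of the field $h$ to the anisotropy gap $\Delta$. For $h\ll\Delta$,
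$M_\perp/M_\parallel=\frac12(1-\eta)+\frac12(1+\eta)(h/\Delta)^{2\eta/(1-\eta)}
+O(\eta^2)$, where $\eta$ is the exponent of the spin correlations. For
$h/\Delta\to\infty$ the anisotropy is $3/2$ times the renormalized spin-wave
value. The second-order energy of coupled chains on a stacked triangular
lattice is reduced to convergent integrals.
\end{abstract}

\maketitle

\section{Introduction}

How zero-point motion changes the magnetization of weakly coupled
antiferromagnetic chains is a long-standing question. Its standard testing
ground is the pair of hexagonal compounds \cmb\ and \rmb\ ($S=5/2$, easy-plane
anisotropy). Above the field $H_c$ of the transition to the collinear phase,
their magnetization $M_\parallel$ for a field along the $C$ axis exceeds the
in-plane value $M_\perp$ by 5--10\% \cite{Abarzhi,AP}. The classical theory
\cite{Chubukov} gives a much smaller difference of the opposite sign.

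Abanov and Petrenko \cite{AP} explained the effect by linear spin-wave theory.
For a single chain at $T=0$, with exchange $J$, single-ion anisotropy $D$ and
field $h$, their result is
\begin{equation}
\Delta M\equiv M_\parallel-M_\perp
=\frac{h}{16\pi JS}\ln\left(1+\frac{16JDS^2}{h^2}\right).
\label{lswt}
\end{equation}
Zhitomirsky and Zaliznyak \cite{ZZ} obtained the complete $1/S$ correction to
$M_\parallel$ for coupled chains and pointed out the need for higher orders.
Santini {\it et al.} studied classical thermal fluctuations \cite{Santini1}
and, numerically, the quantum chain \cite{Santini2}; see \cite{Dumesh} for a
review. As far as we know, the analytic quantum theory of $\Delta M$ has
remained harmonic. This leaves three difficulties:
\begin{itemize}
\item The actual expansion parameter is of order $\ln(JS/h)/\pi S$, which is
not small in the experiments. The next term was conjectured in \cite{AP} to
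oppose the first, but was not calculated.
\item According to (\ref{lswt}), $\Delta M/h$ diverges as $h\to0$.
\item The harmonic $M_\perp$ is independent of $D$. Yet at $D=0$ the ground
state of a chain is symmetric about the field, so first-order perturbation
theory in $D$ requires $\delta M_\perp=-\delta M_\parallel/2$.
\end{itemize}

In this paper we remove all three. The main result is Eq.~(\ref{main}), with
the parameters (\ref{match}) and the limits (\ref{ratio}) and (\ref{high}).
It is a controlled weak-coupling expansion in the usual sense of field theory.

We use several known tools. The chain is described by the sigma model
\cite{Haldane,Affleck}. In the isotropic case its energy in a field is well
studied \cite{HMN,Bajnok,Normand}, and a related two-loop calculation exists
for three-dimensional antiferromagnets \cite{BH}. The renormalization of a
weak anisotropy is familiar from classical two-dimensional magnets \cite{PN}.
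The idea of fixing the coupling by matching energies in a field is taken from
\cite{HMN,Hasenfratz}. The sine-Gordon description of a weak transverse field,
with its gap exponent $1/(1-\eta)$, was given for the $S=1/2$ XXZ chain in
\cite{DKO}.

\section{Energy scales of \rmb}

The neutron data \cite{Heller}, as quoted in \cite{AP}, are fitted by the
classical dispersion with $\tilde J=199$~GHz and $\tilde D=2.2$~GHz. With unit
lattice spacing, the spin-wave velocity is $c=4\tilde JS=1990$~GHz and the
anisotropy gap is $\Delta=4S(\tilde J\tilde D)^{1/2}=209$~GHz. A field of
4.5~T corresponds to $h=126$~GHz, and $H_c=3.9$~T to $h_c=109$~GHz.

Thus $h$ and $\Delta$ are comparable. They are far below $c$ and far above the
scale $\sim cSe^{-\pi S}$ at which an isotropic chain becomes strongly coupled.
We assume only that $(h^2+\Delta^2)^{1/2}$ lies in this window. The ratio
$h/\Delta$ is arbitrary, and $T=0$ throughout.

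\section{Theory}

The Hamiltonian is
\begin{equation}
{\cal H}=2J\sum_{\rm chain\ bonds}\vec S_i\cdot\vec S_{i'}
+2J'\sum_{\rm plane\ bonds}\vec S_i\cdot\vec S_{i'}
+D\sum_i(S_i^Z)^2-\vec h\cdot\sum_i\vec S_i ,
\label{ham}
\end{equation}
with $J\gg J',D>0$ and $Z\parallel C$. We write $\bS=S+\frac12$ and
$\lambda=1/\pi\bS$, and put $J'=0$ until Sec.~\ref{sec3d}.

\subsection{Two-loop energy of a chain}

At energies well below $c$ the unit N\'eel vector has the Euclidean Lagrangian
\cite{Haldane,Affleck}
\begin{equation}
{\cal L}=\frac1{2g}\left[(\partial_\tau\vec n-i\vec h\times\vec n)^2
+(\partial_x\vec n)^2+m_B^2n_Z^2\right].
\label{sigma}
\end{equation}
The coordinate is scaled to make the velocity unity. If $f$ is the vacuum
energy density, the magnetization per spin is $M=-c^{-1}\partial f/\partial h$.
The field couples to the generators of rotations and is not renormalized.

Two kinds of terms are omitted. Higher operators, which contain the small
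classical anisotropy of $M$, are suppressed by $(h^2+\Delta^2)/c^2$ in each
order in $1/S$. The topological term acts only through configurations of
weight $\exp(-{\rm const}/g)$. All error estimates below refer to this scaling
limit.

Let $\vec h$ lie in the $XZ$ plane at an angle $\varphi$ to the easy plane.
The potential $m^2n_Z^2+(\vec h\cdot\vec n)^2$ vanishes along $Y$. In the $XZ$
plane its eigenvalues are
\begin{equation}
a_{1,2}=\tfrac12\left[h^2+m^2\pm
\sqrt{(h^2+m^2)^2-4h^2m^2\cos^2\varphi}\,\right].
\end{equation}
Denote by $\pi_\alpha$, $h_\alpha$ and $Z_\alpha$ the components of $\vec n$,
$\vec h$ and the unit vector along $Z$ on the two eigenvectors. Then
\begin{equation}
h_1^2+h_2^2=h^2,\qquad a_1h_1^2+a_2h_2^2=h^4+h^2m^2\sin^2\varphi,\qquad
m^2Z_\alpha^2=a_\alpha-h_\alpha^2 .
\end{equation}
Substituting $n_Y=(1-\pi_1^2-\pi_2^2)^{1/2}$ and dropping total derivatives,
we have to fourth order
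\begin{align}
2g{\cal L}={}&-h^2+\sum_\alpha\left[(\partial\pi_\alpha)^2
+a_\alpha\pi_\alpha^2\right]
-2i\left(h_1\pi_1^2\partial_\tau\pi_2-h_2\pi_2^2\partial_\tau\pi_1\right)
\nonumber\\
&+(\pi_1\partial\pi_1+\pi_2\partial\pi_2)^2 .
\label{vertices}
\end{align}

We work in $d=2-2\epsilon$ dimensions in the $\overline{\rm MS}$ scheme with
scale $\mu$. The propagators are $gG_\alpha$, where
$G_\alpha=(a_\alpha-\partial^2)^{-1}$ and
\[
I_\alpha\equiv G_\alpha(0)=\frac1{4\pi}\left[\frac1\epsilon+L_\alpha
+O(\epsilon)\right],\qquad L_\alpha=\ln\frac{\mu^2}{a_\alpha}.
\]
Each mode has the one-loop energy $a_\alpha I_\alpha/d$. Since
$\langle(\partial\pi_\alpha)^2\rangle=-ga_\alpha I_\alpha$, the quartic vertex
adds $-ga_\alpha I_\alpha^2/2$.

The two cubic vertices do not interfere and produce no tadpoles. With
$\beta\ne\alpha$, each gives
\begin{equation}
gh_\alpha^2\int d^dx\,G_\alpha^2\,(-\partial_\tau^2G_\beta)
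=\frac{gh_\alpha^2}{d}\left[I_\alpha^2
-\frac{F(a_\beta/a_\alpha)}{16\pi^2}\right].
\label{sunset}
\end{equation}
Here $\partial_\tau^2$ was replaced by $\partial^2/d$, and
$F=16\pi^2a_\beta\int G_\alpha^2G_\beta$ is finite at $d=2$. One Feynman
parameter gives
\begin{equation}
F(r)=-r\int_0^1dy\,\frac{\ln[ry(1-y)]}{1-ry(1-y)},\qquad
(4-r)\,rF'=2(F-r\ln r).
\end{equation}
The differential equation is verified term by term in the series at small $r$.
Its solution has the form usual for two-loop vacuum integrals \cite{DT}:
\begin{equation}
F=\begin{cases}
4\tan(\chi/2)\,{\rm Cl}_2(\chi), & r=4\sin^2(\chi/2),\ 0<\chi<\pi,\\[1mm]
\dfrac{1+y}{1-y}\left[\ln^2y+\dfrac{\pi^2}3+4\,{\rm Li}_2(-y)\right],
& r=(1+y)^2/y,\ 0<y<1,
\end{cases}
\end{equation}
where ${\rm Cl}_2(\chi)=\sum_{k\ge1}k^{-2}\sin k\chi$. In particular
$F\simeq r(2-\ln r)$ for $r\ll1$, and $F\simeq\ln^2r+\pi^2/3$ for $r\gg1$.

The running coupling $t$ and mass $m$ are defined by
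\begin{equation}
\frac{2\pi}g=\frac1t+\frac1{2\epsilon}+\frac t{4\epsilon},\qquad
m_B^2=m^2\left(1+\frac t\epsilon\right).
\label{counter}
\end{equation}
The mass counterterm adds $t(a_\alpha-h_\alpha^2)I_\alpha/2\epsilon$ for each
mode. All field-dependent poles then cancel. Up to a field-independent term
linear in $m^2$, we obtain
\begin{align}
f={}&-\frac{h^2}{4\pi t}+\frac1{8\pi}\sum_\alpha a_\alpha(L_\alpha+1)
\nonumber\\
&+\frac t{16\pi}\sum_\alpha\left\{h_\alpha^2\left[2L_\alpha+1
-F(a_\beta/a_\alpha)\right]-(a_\alpha-h_\alpha^2)L_\alpha^2\right\}.
\label{energy}
\end{align}
This determines both $M$ and the transverse component
$M_{tr}=-(ch)^{-1}\partial f/\partial\varphi$ at any angle.

The parameters obey the renormalization-group equations \cite{BZG}
\begin{equation}
\frac{dt}{d\ln\mu}=-t^2-t^3+O(t^4),\qquad
\frac{d\ln(m^2/t)}{d\ln\mu}=3t+O(t^3).
\label{rg}
\end{equation}
The terms shown also follow from (\ref{counter}). The absence of a $t^2$ term
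in the second equation is checked in Sec.~\ref{secir}.

At $h=0$ the quartic vertex moves the pole of the out-of-plane mode to
$\Delta^2=m_B^2(1-2gI_1)=m^2[1-t\ln(\mu^2/m^2)]$. Hence the measured gap
$\Delta$ equals $m$ at $\mu=m$, with a relative error $O(t^2)$.

For $\vec h\parallel C$ the squared masses are $h^2+m^2$ and $0$. For
$\vec h\perp C$ they are $h^2$ and $m^2$. In both cases $\vec h$ points along
the first mode. We differentiate (\ref{energy}) at fixed $\mu$, and then
choose
\begin{equation}
\mu^2=h^2+m^2,\qquad r=m^2/h^2 ,
\label{scale}
\end{equation}
which absorbs all logarithms of $c/\mu$ into $t$ and $m$. The result is
\begin{align}
M_\parallel&=\frac h{2\pi c}\left[\frac1t+\frac t4\,\frac{1-r}{1+r}\right],
\label{mpar}\\
M_\perp&=\frac h{2\pi c}\left[\frac1t-\frac{1+t}2\ln(1+r)
+\frac t4\bigl(1+\Phi(r)\bigr)\right],
\label{mperp}\\
\Phi(r)&\equiv F-rF'=\frac{(2-r)F(r)+2r\ln r}{4-r}.
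\end{align}

\subsection{Relation to the microscopic constants}

To express $t$ through $S$ with the same accuracy we need the second-order
spin-wave energy of the lattice chain at $D=0$. We use the Villain
representation \cite{Villain},
\[
S^Z=\bS u,\qquad S^+=\pm\,e^{i\theta/2}\,\bS\sqrt{1-u^2}\,e^{i\theta/2},
\qquad[\theta,u]=i/\bS ,
\]
with opposite signs on the two sublattices. In Weyl ordering and in units of
$2J\bS^2$, the energy of a bond is exactly
$uu'-\sqrt{1-u^2}\sqrt{1-u'^2}\cos(\theta-\theta')$.

Fix the magnetization $M=\bS s$, $s\ll1$, so that the uniform mode of $u$ is
absent. Put $P=\frac12(u+u')-s$, $Q=\frac12(u-u')$, $\Theta=\theta-\theta'$
and $\sigma=s^2/(1-s^2)$. The terms needed through order $s^2$ are
\begin{align}
&2s^2-1+\left[2P^2+2\sigma Q^2+\tfrac12(1-s^2)\Theta^2\right]
+sP(4Q^2-\Theta^2)\nonumber\\
&+\left[2(1+6s^2)P^2Q^2+2s^2Q^4-\tfrac12\bigl(P^2+(1+2s^2)Q^2\bigr)\Theta^2
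-\tfrac1{24}(1-s^2)\Theta^4\right].
\label{bond}
\end{align}

Let $\gamma_k=\cos(k/2)$, $b_k=\sin(k/2)$,
$R_k=(\gamma_k^2+\sigma b_k^2)^{1/2}$ and $\omega_k=4|b_k|R_k$, where
$|k|<\pi$. The magnon energy is $2J\bS\sqrt{1-s^2}\,\omega_k$, and
\[
\langle|u_k|^2\rangle=\frac{\sqrt{1-s^2}\,|b_k|}{2\bS R_k},\qquad
\langle|u_k|^2\rangle\langle|\theta_k|^2\rangle=\frac1{4\bS^2}.
\]
All harmonic averages reduce to the elementary integral
$\int_0^1d\gamma/R\simeq\Lambda+s^2(\Lambda/2-3/4)$, with $\Lambda=\ln(2/s)$.
Mixed averages vanish, and
\begin{align}
\langle P^2\rangle&=\tfrac12\lambda\left[1+s^2(\tfrac12-\Lambda)\right],\qquad
\langle\Theta^2\rangle=2\lambda\left[1+s^2(\Lambda+\tfrac12)\right],
\nonumber\\
\langle Q^2\rangle&=\lambda\left[\Lambda-\tfrac12
+s^2(\tfrac12\Lambda-1)\right].
\label{averages}
\end{align}
The first bracket in (\ref{bond}) therefore averages to
$2\lambda[1+s^2(\Lambda-\frac12)]$. By Wick's theorem the second averages to
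$\lambda^2[-1+s^2(4\Lambda^2-2\Lambda-1)]$.

The cubic term creates three magnons. Up to overall signs, $2P$, $2Q$ and
$\Theta$ create one magnon with amplitude $(\omega_k/2\bS)^{1/2}$ times
$\gamma_k/R_k$, $ib_k/R_k$ and ${\rm sgn}\,k$ respectively. Second-order
perturbation theory then gives the energy $-\lambda^2s^2{\cal T}/192$, where
\begin{equation}
{\cal T}=\int dk_1dk_2\,\frac{\omega_1\omega_2\omega_3\,W^2}
{\omega_1+\omega_2+\omega_3},\qquad
W=\sum_{\rm cyclic}\frac{\gamma_1}{R_1}\left(\frac{b_2b_3}{R_2R_3}
+{\rm sgn}\,k_2k_3\right).
\end{equation}
The domain consists of six normal triangles ($\sum k_i=0$) and two umklapp
triangles ($\sum k_i=\pm2\pi$). At $s=0$ the denominator equals
$8\gamma_1\gamma_2|b_3|$ in a normal triangle with $|k_3|=|k_1|+|k_2|$, and
$8|b_1b_2b_3|$ in an umklapp triangle.

The addition formula for $\cos\frac12\sum k_i$ gives
$W=\mp1/R_1R_2R_3+W_1$, with the upper sign for normal processes. The
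remainder $W_1$ is bounded. As $s\to0$ it tends to $0$ for normal and to $4$
for umklapp processes. The terms of ${\cal T}$ containing $W_1$ have bounded
integrands, so we may put $s=0$ in them. With $\phi_i=|k_i|/2$ they give an
integral over one umklapp triangle,
\[
64\int d\phi_1d\phi_2\,(8+16\gamma_1\gamma_2\gamma_3)=384+32\pi^2 .
\]

In the remaining term, $s$ regulates logarithmic divergences at $\gamma_i=0$.
Where only one $\gamma_i$ is small, it acts as a cutoff $\gamma_i>s/2$ on the
$s=0$ integrand. With this cutoff the term equals
$192{\cal T}_N+64{\cal T}_U$. Integrating first at fixed $\phi_3$, and setting
$z=\gamma_3^2$ in the normal triangle, we find
\begin{align*}
{\cal T}_N&=\int\frac{|b_1b_2|\,d\phi_1d\phi_2}{\gamma_1^2\gamma_2^2\gamma_3}
=-\int_{s^2/4}^1dz\left[\frac1{z(1-z)}+\frac{(1+z)\ln z}{2z(1-z)^2}\right]
\simeq(\Lambda-1)^2+\frac{\pi^2}{12},\\
{\cal T}_U&=\int\frac{d\phi_1d\phi_2}{\gamma_1\gamma_2\gamma_3}
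=\int_s^{(\pi-s)/2}\frac{2\,d\phi}{\sin\phi\cos\phi}
\ln\frac{2\sin(\phi-s/2)}s\simeq3\Lambda^2-\frac{\pi^2}4 .
\end{align*}

The cutoff must be corrected near the three points where two of the $\gamma_i$
vanish. There we put $k_{1,2}=\pi-2s\sinh y_{1,2}$ (mod $2\pi$), and the true
integrand becomes $32(1-e^{-|y_1+y_2|})\,dy_1dy_2$. In the cutoff integral we
use $\frac12e^{|y|}{\rm sgn}\,y$ in place of $\sinh y$. Its integrand is then
the same for $y_1y_2<0$ and equals $32$ for $y_1y_2>0$. Each point thus adds
$-64$, and altogether ${\cal T}=384(\Lambda^2-\Lambda+1)+32\pi^2$.

The energy per spin is therefore
\[
\frac E{2J\bS^2}=-(1-\lambda)^2+2s^2\left[1+\lambda\left(\Lambda-\frac12\right)
+\lambda^2\left(\Lambda^2-\frac32-\frac{\pi^2}{12}\right)\right].
\]
Inverting $h=\partial E/\partial M$, we get the magnetization of the isotropic
chain,
\begin{equation}
M_0=\frac h{8J}\left[1-\lambda(\Lambda_h-1)
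+\lambda^2\left(\frac72+\frac{\pi^2}{12}-2\Lambda_h\right)\right],\qquad
\Lambda_h=\ln\frac{16J\bS}h .
\label{lattice}
\end{equation}

On the other hand, (\ref{energy}) at $m=0$ gives
$M_0=(h/2\pi c)[1/t-(1+t)\ln(\mu/h)+t/4]$. We insert $\mu=4c$ and the
first-order velocity $c=4J\bS(1-\lambda)$ \cite{Oguchi}. A change of $c$ by
$O(\lambda^2)$ is compensated by $t$ in the leading term and is beyond our
accuracy elsewhere. The absence of $\Lambda_h^2$ in (\ref{lattice}) and the
coefficient $-\lambda-2\lambda^2$ of $\Lambda_h$ are reproduced with no
adjustment, which checks the two calculations against each other. The constant
terms fix $t$.

To fix $m$, we compare the first-order energy shifts produced by the traceless
part of the anisotropy for $\vec h\parallel C$. By (\ref{averages}) the
lattice shift is
\[
D\left\langle(S^Z)^2-\tfrac13S(S+1)\right\rangle
=-\tfrac13D\bS^2\left[1-3\lambda\Lambda_h+O(\lambda^2)\right].
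\]
The continuum shift is $(m_B^2/2gc)(gI_1-\frac13)
=-(m^2/12\pi tc)[1-3t\ln(\mu/h)]$. Hence the values at $\mu_0=4c$ are
\begin{equation}
\frac1{t_0}=\pi\bS+\frac{5/4+\pi^2/12}{\pi\bS},\qquad m_0^2=4cD\bS,\qquad
c=4J\left(\bS-\frac1\pi\right).
\label{match}
\end{equation}

Equation (\ref{energy}) at $\mu=\mu_0$ with these values is the complete
spin-wave expansion through relative order $1/S^2$. At the scale
(\ref{scale}), integration of (\ref{rg}) gives
\begin{equation}
\frac1t-\ln\frac{1+t}t=\frac1{t_0}-\ln\frac{1+t_0}{t_0}-\ln\frac{4c}\mu,\qquad
m^2=m_0^2\,\frac{t_0^2}{t^2}\,[1+3(t-t_0)],
\label{running}
\end{equation}
with relative errors $O(t^2)$ in $t$ and $m^2$.

\subsection{Summation of the infrared logarithms}
\label{secir}

Equation (\ref{mpar}) contains no large logarithm at any $r$. For
$\vec h\perp C$, however, the corrections grow as powers of $t\ell$, where
$\ell=|\ln r|$. They arise when one of the masses $h$, $m$ is much smaller
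than the other. Call the smaller one $\nu$.

Integrating out the heavy mode leaves the angle $\theta$ of $\vec n$ in the
plane perpendicular to it. At $\nu=0$ rotations in this plane are a symmetry,
and the coupling stops running. To first order in $\nu^2$ the potential
contains only a constant and a second harmonic. After a rescaling of the
coordinates,
\begin{equation}
{\cal L}_{\rm eff}=\frac{(\partial\theta)^2}{4\pi\eta}-A\nu^2
-{\rm const}\cdot\nu^2\cos2\theta .
\end{equation}
Higher harmonics and extra gradients give corrections smaller by $e^{-\ell}$,
up to logarithms. Vortices have dimension at least $1/2\eta$ and are
irrelevant at small $\eta$.

The cosine has dimension $2\eta<1$. Its contribution to the vacuum energy is
therefore the pure power $(\nu^2)^{1/(1-\eta)}$ \cite{Zamolodchikov}, and
\begin{equation}
f_\perp-f_\perp|_{\nu=0}=-\nu^2\left(A+Be^{-p\ell}\right),\qquad
p=\frac\eta{1-\eta}.
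\label{sg}
\end{equation}
The coefficients $A$ and $B$ are series in $t$ at the heavy scale, starting
with $1/t$. We fix them by expanding (\ref{sg}) in $p\ell$ and comparing with
(\ref{energy}).

{\it Low fields} ($\nu=h$, $\mu=m=\Delta$). A field along $C$ would enter
${\cal L}_{\rm eff}$ through $\partial_\tau\theta-ih$. Thus $\eta$ is related
to the zero-field susceptibility $\chi_\parallel$, and (\ref{mpar}) gives
\begin{equation}
1/\eta=2\pi c\chi_\parallel=1/t-t/4,\qquad p=t+t^2+O(t^3).
\label{eta}
\end{equation}
For $r\gg1$, Eq.~(\ref{energy}) reads
\[
f_\perp(h)-f(0)=-\frac{h^2}{4\pi}\left[\frac1t-\frac12
+t\left(\frac{\pi^2}{12}-\frac14\right)-\frac{1+t}2\,\ell
+\frac t4\,\ell^2\right].
\]
The constant fixes $A+B$, and the linear term gives $4\pi B=1/2t+O(t)$.
Equation (\ref{sg}) then predicts the coefficient $t/4$ of $\ell^2$, as found.
Differentiating (\ref{sg}) and subtracting from (\ref{mpar}), we obtain
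\begin{equation}
\Delta M=\frac h{4\pi c}\left[\left(1+\frac1t\right)(1-e^{-p\ell})
-t\left(1+\frac{\pi^2}6\right)\right].
\label{low}
\end{equation}
In terms of measurable quantities alone,
\begin{equation}
\frac{M_\perp}{M_\parallel}=\frac{1-\eta}2+\frac{1+\eta}2
\left(\frac h\Delta\right)^{2\eta/(1-\eta)}+O(\eta^2),\qquad h\ll\Delta .
\label{ratio}
\end{equation}

{\it High fields} ($\nu=m$, $\mu=h$). At $m=0$, uniform gradients of $\theta$
enter (\ref{sigma}) only through
$(h+i\partial_\tau\theta)^2-(\partial_x\theta)^2$. The temporal and spatial
stiffnesses are thus $c\,dM_0/dh$ and $cM_0/h$. Their geometric mean is
$1/2\pi\eta$, so that
\[
1/\eta=1/t+\tfrac12+O(t),\qquad p=t+\tfrac12t^2+O(t^3).
\]
For $r\ll1$ the terms of (\ref{energy}) which contain $\ell$ are
$(m^2/8\pi)[(1-t/2)\ell-t\ell^2/2]$. They give $8\pi B=1/t-1+O(t)$, and the
coefficient of $\ell^2$ again agrees with (\ref{sg}).

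Now $t$, $m$ and $p$ all depend on $h$. Equations (\ref{rg}) give
\[
\frac{d}{d\ln h}\ln\left(m^2Be^{-p\ell}\right)
=t\,(1+t\ell)\left[1+2t+O(t^2)\right].
\]
The $B$ term therefore adds $(m^2/8\pi ch)(1+t)(1+t\ell)e^{-p\ell}$ to
$M_\perp$.

The $A$ term is the first-order shift in a state symmetric about the field.
In such a state
$\langle n_Z^2\rangle=\frac12[1-\langle(\vec n\cdot\vec h/h)^2\rangle]$, so
this term adds $-\frac12(M_\parallel-M_0)$ to $M_\perp$. Expanding
(\ref{energy}) for $\vec h\parallel C$ gives
$M_\parallel-M_0=(m^2/4\pi ch)[1+O(t^2)]$. Consequently
\begin{equation}
\Delta M=\frac{m^2}{8\pi ch}\left[3-(1+t)(1+t\ell)e^{-p\ell}\right],\qquad
h\gg m .
\label{high}
\end{equation}
For $t\ell\ll1$ the bracket equals $2-t$, exactly as follows from
(\ref{mpar}) and (\ref{mperp}). A $t^2$ term in the second of
Eqs.~(\ref{rg}) would spoil this agreement. For $t\ell\gg1$ the bracket tends
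to $3$, whereas the harmonic theory gives $2$.

{\it All fields.} We add to the two-loop result the parts of (\ref{low}) and
(\ref{high}) which it does not already contain. With $t$, $m$ and $r$ from
(\ref{scale}), (\ref{match}) and (\ref{running}), we get finally
\begin{equation}
\boxed{\;\Delta M=\frac h{4\pi c}\left[(1+t)\ln(1+r)-\frac{tr}{1+r}
-\frac t2\,\Phi(r)+\Xi\right]\left[1+O(t^2)\right]\;}
\label{main}
\end{equation}
where
\[
\Xi=\begin{cases}
(1+1/t)\left(1-e^{-t(1+t)\ell}\right)-(1+2t)\ell+\frac12t\ell^2, & r\ge1,\\[1mm]
\frac12r(1+t)\left[1-(1+t\ell)\,e^{-t(1+t/2)\ell}\right], & r\le1 .
\end{cases}
\]

At fixed $r$ we have $\Xi=O(t^2)$, and the lowest order of (\ref{main}) is
(\ref{lswt}). The error estimate holds uniformly for $0<r<\infty$. Indeed, the
omitted terms are of three kinds. The first are corrections of relative order
$t^2$ to the coefficients in (\ref{low}) and (\ref{high}), together with an
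$O(t^2)$ constant in the bracket of (\ref{low}). The second is the $O(t^3)$
error in $p$, which is harmless because $t^3\ell e^{-t\ell}=O(t^2)$. The third
are terms of order $t^2$ and higher that carry an extra factor $e^{-\ell}$,
which bounds any power of $\ell$ multiplying it.

\subsection{Three-dimensional corrections}
\label{sec3d}

The exchange $J'$ adds $(\kappa_B/g)\,\vec n_j\cdot\vec n_l$ to (\ref{sigma})
for each pair of neighboring chains $j,l$. In a N\'eel state with a small gap
$\nu$, each transverse spin component has variance $\bS^2\lambda\ln(4c/\nu)$,
as in (\ref{averages}). The ordered moment is then
$\bS[1-\lambda\ln(4c/\nu)]$, while $\langle n\rangle=1-t\ln(\mu/\nu)$. So the
staggered spin is $\bS\vec n$ at $\mu_0$, and $\kappa_0=4cJ'\bS$.

We take the classical structures of \cite{Chubukov}. For $\vec h\parallel C$
the angles between neighboring N\'eel vectors are $\psi_{jl}=\pm2\pi/3$. For
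$\vec h\perp C$ with $h^2,m^2>3\kappa$, one sublattice is opposite to the
other two, and $\psi_{jl}=0$ or $\pi$.

Let ${\sf N}$ be the adjacency matrix of the triangular lattice. Define
${\sf c}_{jl}={\sf N}_{jl}\cos\psi_{jl}$,
${\sf s}_{jl}={\sf N}_{jl}\sin\psi_{jl}$ and
${\sf w}={\rm diag}(\sum_l{\sf c}_{jl})$. On each chain, let $\pi_1$ be the
deviation along the field and $\pi_2$ the other transverse deviation. The
squared masses become matrices,
\[
U_1=h^2+m_1^2+\kappa({\sf N}-{\sf w}),\qquad
U_2=m_2^2+\kappa({\sf c}-{\sf w}),
\]
with $(m_1,m_2)=(m,0)$ for $\vec h\parallel C$ and $(0,m)$ for
$\vec h\perp C$. Writing $\rho_j=\pi_{1j}^2+\pi_{2j}^2$, the new vertices in
$g{\cal L}$ are
\[
\frac\kappa2\sum_j\rho_j({\sf s}\pi_2)_j
-\frac\kappa{16}\sum_{j,l}{\sf c}_{jl}(\rho_j-\rho_l)^2 .
\]

Tadpoles vanish by symmetry. The new cubic vertex does not interfere with the
old one, which is odd in $\tau$. Equation (\ref{sunset}) applies with the
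matrices $G_\alpha=(U_\alpha-\partial^2)^{-1}$, and
$L_\alpha=\ln(\mu^2U_\alpha^{-1})$. The only new nonpolynomial pole is
$-(t/16\pi\epsilon)\sum_\alpha{\rm tr}\,(L_\alpha\,\kappa\,\partial_\kappa
U_\alpha)$. It is cancelled by $\kappa_B=\kappa(1+t/2\epsilon)$. With the
known absence of a two-loop term in the dimension of $\vec n$ \cite{BZG}, this
gives $\kappa=\kappa_0(t_0/t)[1+2(t-t_0)]$.

Wick's theorem now yields the field-dependent energy per chain,
\begin{align}
f={}&-\frac{h^2}{4\pi t}+\frac1{8\pi}\sum_\alpha[U_\alpha(L_\alpha+1)]_{jj}
\nonumber\\
&+\frac t{16\pi}\Bigl[h^2(L_{1,jj}+1)^2
-\sum_\alpha L_{\alpha,jj}(U_\alpha L_\alpha)_{jj}
-\frac\kappa8\sum_l{\sf c}_{jl}K_{jl}\Bigr]\nonumber\\
&-\pi t\sum_l\int d^2x\,\Bigl[h^2G_{1,jl}^2(U_2G_2)_{jl}
+\frac{\kappa^2}2(G_{1,jl}^2+G_{2,jl}^2)({\sf s}G_2{\sf s}^T)_{jl}\nonumber\\
&\hspace{30mm}+\kappa^2G_{2,jl}(G_2{\sf s}^T)_{jl}({\sf s}G_2)_{jl}\Bigr].
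\label{threed}
\end{align}
Here an average over $j$ is understood, and
\[
K_{jl}=\Bigl[\sum_\alpha(L_{\alpha,jj}-L_{\alpha,ll})\Bigr]^2
+2\sum_\alpha\left(L_{\alpha,jj}^2+L_{\alpha,ll}^2-2L_{\alpha,jl}^2\right).
\]

At $\kappa=0$ this is (\ref{energy}). For $\vec h\parallel C$ its first line
reproduces Eq.~(10) of \cite{ZZ}. Replacing $U_1$ in that line by its mean
diagonal element, $h^2+m^2+3\kappa$ or $h^2+2\kappa$, gives the logarithms of
\cite{AP}. The remaining lines are the second-order correction to both.

\section{Comparison with experiment and discussion}

For \rmb\ at 4.5~T we take $c$ and $\Delta$ from Sec.~II. Equations
(\ref{match}) and (\ref{running}) give $1/t_0\approx9.6$, $1/t\approx5.7$ and
$r\approx2.9$. The bracket in (\ref{main}) is about $1.29$, against
$\ln(1+r)\approx1.36$. Once the theory is written in terms of the measured
velocity and gap, the correction to $\Delta M$ is thus only about 5\%. This
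explains why the harmonic formula is useful although fluctuations are large.
In terms of the bare constants the corrections are not small, since
$m^2\approx0.55\times16JDS^2$.

For an isolated chain these numbers give $\Delta M/M_\parallel\approx11\%$.
The measured value is about 7\% at 1.7~K \cite{AP}. This is not a quantitative
test, because the field is only 15\% above $H_c$ and the interchain exchange
matters. We have not evaluated the lattice sums in (\ref{threed}) numerically,
nor included temperature or the crystal distortions of \rmb. Equation
(\ref{main}) should be tested at $h_c\ll h\ll c$.

We can also answer the question raised in \cite{AP} about the sign of the
second-order term, for the isotropic part of the magnetization. Expanded in
$1/S$, with $\Lambda_S=\ln(16JS/h)$, Eq.~(\ref{lattice}) reads
\[
M_0=\frac h{8J}\left[1-\frac{\Lambda_S-1}{\pi S}
+\frac{7/2-\pi+\pi^2/12-(2-\pi/2)\Lambda_S}{\pi^2S^2}\right].
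\]
At 4.5~T, $\Lambda_S\approx4.1$ and the last term is about $-0.01$. It is
small and has the same sign as the first correction, contrary to the
conjecture.

The two limits of (\ref{main}) have one origin. Linear spin-wave theory holds
the N\'eel vector along $Y$. When either mass is very small, fluctuations
spread it over a whole circle. At low fields this circle is the easy plane.
Only the part of the field perpendicular to $\vec n$ magnetizes the chain, so
$M_\perp$ is roughly halved. The same factor $1/2$ is familiar from the
classical $120^\circ$ structure \cite{Chubukov,ZZ}. Here it is produced at
$T=0$ in a single unfrustrated chain. At high fields the circle is
perpendicular to $\vec h$. Averaging over it restores
$\delta M_\perp=-\delta M_\parallel/2$ and gives the factor $3/2$.

For the chain parameters of \rmb, $\eta\approx0.18$, and (\ref{ratio}) gives
$M_\perp/M_\parallel\approx0.6$ at $h=0.1\Delta$. In this compound such fields
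lie below $h_c$. Observing the power law requires better isolated chains, with
$h_c\ll\Delta$.

\section{Conclusion}

The magnetization of an easy-plane antiferromagnetic chain well below
saturation has been found through second order in $1/S$, and the same order
has been reduced to quadratures for coupled chains. Summing the ultraviolet
and infrared logarithms replaces (\ref{lswt}) by (\ref{main}), whose relative
error is $O(t^2)$ at every ratio of field to gap.

The enhancement of anisotropy saturates at low fields, where
$M_\perp/M_\parallel$ approaches $(1-\eta)/2$ as a power of the field. A bare
anisotropy $D\ll J$ thus makes the two susceptibilities differ by a factor
larger than two, as long as $\Delta$ stays well above the strong-coupling
scale of the isotropic chain.

\end{document}
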